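\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{Koszul cycles and evaluations of initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trung's formulae, which express the Castelnuovo-Mumford regularity and the partial regularities through evaluations of the reverse lexicographic initial ideal. The proof rests on one cancellation in the Koszul complex. It needs no local cohomology, no duality and no long exact sequence.
\end{abstract}
\maketitle

\section{Introduction}

Fix any field $k$, the standard graded ring $S=k[x_1,\ldots,x_n]$ with maximal homogeneous ideal $\mm$, and a homogeneous ideal $I\neq S$. Let $F_\bullet$ be the minimal graded free resolution of $S/I$, and let $b_p$ be the largest degree of a basis element of $F_p$. The supremum of the empty set is always $-\infty$. The {\it Castelnuovo-Mumford regularity} of $S/I$ and the {\it partial regularities} of [BCP] are
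$$\reg(S/I):=\max\{b_p-p\mid p\ge 0\},\qquad \ell\text{--}\!\reg(S/I):=\max\{b_p-p\mid p\ge \ell\}.$$
Building on work of Bayer and Stillman [BS] and of Bermejo and Gimenez [BG], Trung [T3] showed how to read these numbers from the initial ideal $\In(I)$ for the reverse lexicographic order with $x_1>\cdots>x_n$.

For $0\le i\le n$ write $S_i=k[x_1,\ldots,x_{n-i}]$. Setting the last $i$ variables equal to zero maps $I$ and $\In(I)$ onto ideals $I_i$ and $J_i$ of $S_i$. For $i<n$, setting $x_{n-i}=1$ in the monomials of $J_i$ gives generators of an ideal $\tilde J_i\supseteq J_i$ of $S_i$. With $d=\dim S/I$, define
$$c_i(I):=\sup\{j\mid (\tilde J_i/J_i)_j\neq 0\},\qquad r(I):=\sup\{j\mid (S_d/J_d)_j\neq 0\}.$$
The main results of [T3], Theorems 3.4 and 3.6 there, are the formulae
\begin{align*}
(n-t)\text{--}\!\reg(S/I)&=\max\{c_0(I),\ldots,c_t(I)\},\\
\reg(S/I)&=\max\{c_0(I),\ldots,c_{d-1}(I),r(I)\}.
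\end{align*}
Each holds provided that none of the numbers $c_i(I)$ occurring in it is $\infty$. Our purpose is to prove both directly, under exactly these hypotheses.

\smallskip
The proof in [T3] reduces the formulae to the description of regularity by filter-regular sequences in [T1]. That description comes from local cohomology, and local duality carries it over to the resolution [EG], [T2]. One can argue instead with long exact sequences of Ext modules, as in [E, Section 20.5] and [BCP]. Closest to our approach is that of Aramova and Herzog [AH, Theorem 1.1]; see [M, Section 2] for a recent account. They consider the Koszul homology of every initial segment of a sequence of linear forms, and carry vanishing and non-vanishing statements through the long exact sequences joining consecutive segments. The link between such sequences and Koszul homology goes back to Serre's letter appended to [GS].

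\smallskip
We compute with elements of a single Koszul complex. If $\partial e=x$, then every cycle $z$ satisfies the classical identity $xz=\partial(ez)$. So $z$ is a boundary as soon as $ez$ is divisible by $x$ and $x$ can be cancelled. Divisibility is automatic on the ideal generated by $x$ and $e$, and the numbers $c_i(I)$ tell us in which degrees we may cancel. This observation is Lemma \ref{divide}. It yields both the upper and the lower bounds, and it replaces all the homological arguments just mentioned.

Only three textbook facts are used without proof. The Koszul complex computes $\Tor^S(S/I,k)$. A homogeneous ideal has the same Hilbert function as its initial ideal (Macaulay). The Hilbert function of $S/I$ is eventually a polynomial of degree $d-1$, and eventually zero if $d=0$ (Hilbert). All three can be found in [E].

\smallskip
Section 2 treats Koszul cycles, and Section 3 completes the proof of the formulae. Section 4, on which the proof does not depend, restates the first formula in the cohomological notation of [T3] and works out an example.

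\section{Division of Koszul cycles}

Let $K=(S/I)\otimes_k\bigwedge(e_1,\ldots,e_n)$ be the Koszul complex. Its differential $\partial$ is the $S$-linear graded derivation with $\partial e_q=x_q$. Put $K_{p,j}=(S/I)_j\otimes_k\bigwedge^p$, so that $\partial K_{p,j}\subseteq K_{p-1,j+1}$. The homology $H_{p,j}$ at $K_{p,j}$ is $\Tor_p^S(S/I,k)_{p+j}$. Hence
\begin{equation}\label{betti}
b_p-p=\sup\{j\mid H_{p,j}\neq 0\}.
\end{equation}

For $0\le i\le n$ let $L_i$ be the ideal of $K$ generated by the $x_q$ and $e_q$ with $q>n-i$. It is bihomogeneous, $\partial L_i\subseteq L_i$, and
$$K/L_i=(S_i/I_i)\otimes_k\textstyle\bigwedge(e_1,\ldots,e_{n-i}).$$
In particular,
\begin{equation}\label{inside}
K_{p,j}\subseteq L_i\quad\text{if } p>n-i \text{ or if } (S_i/I_i)_j=0.
\end{equation}
We say that the last $i$ variables are {\it regular in degree $j$} if multiplication by $x_{n-h}$ is injective on $(S_h/I_h)_j$ for $0\le h<i$.

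\begin{Lemma}\label{divide}
If the last $i$ variables are regular in degree $j$, then every cycle $z\in L_i\cap K_{p,j}$ lies in $\partial L_i$.
\end{Lemma}

\begin{proof}
We use induction on $i$, starting from $L_0=0$. For $i>0$ put $x=x_{n-i+1}$ and $e=e_{n-i+1}$, and take congruences modulo $L_{i-1}$. Write $z\equiv xa+eb$ with $a\in K_{p,j-1}$. Since $e^2=0$, we have $ez\equiv xea$. Therefore
$$xz=\partial(ez)\equiv x\,\partial(ea).$$
Both $z$ and $\partial(ea)$ lie in $K_{p,j}$. Modulo $L_{i-1}$ this space is a direct sum of copies of $(S_{i-1}/I_{i-1})_j$, so we may cancel $x$. Thus the cycle $z-\partial(ea)$ lies in $L_{i-1}$, and by induction in $\partial L_{i-1}$. As $ea\in L_i$, we get $z\in\partial L_i$.
\end{proof}

The same lemma produces non-zero homology. By a {\it socle element} we mean a non-zero homogeneous element annihilated by $\mm$.

\begin{Lemma}\label{lift}
If the last $i$ variables are regular in degree $j+1$ and $S_i/I_i$ has a socle element of degree $j$, then $H_{n-i,j}\neq 0$.
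\end{Lemma}

\begin{proof}
Lift the socle element to $f\in(S/I)_j$ and put $w=fe_1\cdots e_{n-i}$. Then $w\notin L_i$ and $\partial w\in L_i$. Lemma \ref{divide}, applied to the cycle $\partial w$, gives $v\in L_i\cap K_{n-i,j}$ with $\partial v=\partial w$. So $w-v$ is a cycle outside $L_i$. It is not a boundary, because $\partial K_{n-i+1,j-1}\subseteq\partial L_i\subseteq L_i$ by \eqref{inside}.
\end{proof}

\noindent{\it Remark.} Cycles of this shape are obtained in [M, Proposition 2.5] by repeated diagram chases, starting from the theorem of Aramova and Herzog.

\section{Evaluations and regularity}

The term order enters only through the following lemma. It is a form of [BS, Lemma 2.2] and [E, Proposition 15.12], and we include its proof.

\begin{Lemma}\label{revlex}
We have $\In(I_i)=J_i$ for $0\le i\le n$. Moreover, for $i<n$:
\begin{enumerate}
\item[(a)] multiplication by $x_{n-i}$ is injective on $(S_i/I_i)_j$ for all $j>c_i(I)$;
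\item[(b)] if $c_i(I)$ is an integer, then $S_i/I_i$ has a socle element of degree $c_i(I)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each degree, the monomials of $S_i$ are larger than the other monomials of $S$. So a form $g\in I$ has non-zero image in $S_i$ exactly when $\In(g)\in S_i$, and the image then has initial monomial $\In(g)$. This proves $\In(I_i)=J_i$.

Put $x=x_{n-i}$ and $\tilde I_i=\bigcup_{s\ge0}(I_i:x^s)$, and note that $\tilde J_i=\bigcup_{s\ge 0}(J_i:x^s)$. Clearly $\In(\tilde I_i)\subseteq\tilde J_i$. Conversely, if $u\in\tilde J_i$ is a monomial, then $x^su=\In(g)$ for some $s$ and some form $g\in I_i$. Since $x$ is the last variable of $S_i$, the power $x^s$ divides $g$, and $g/x^s\in\tilde I_i$ has initial monomial $u$. Thus $\In(\tilde I_i)=\tilde J_i$.

By Macaulay's theorem, the submodule $T=\tilde I_i/I_i$ of $S_i/I_i$ has the same Hilbert function as $\tilde J_i/J_i$. Now (a) holds because $T$ contains the kernel of $x$, and (b) holds because $\mm$ annihilates the top component of $T$.
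\end{proof}

\begin{Theorem}\label{partial}
Let $0\le t<n$ and suppose that $c_0(I),\ldots,c_t(I)<\infty$. Then
$$(n-t)\text{--}\!\reg(S/I)=\max\{c_0(I),\ldots,c_t(I)\}.$$
\end{Theorem}

\begin{proof}
Call the right side $m$. By Lemma \ref{revlex}(a), the last $t+1$ variables are regular in every degree $j>m$. For $p\ge n-t$ we have $K_{p,j}\subseteq L_{t+1}$ by \eqref{inside}, so Lemma \ref{divide} gives $H_{p,j}=0$ for $j>m$. If $m\neq-\infty$, choose $i\le t$ with $c_i(I)=m$. Lemmas \ref{revlex}(b) and \ref{lift} give $H_{n-i,m}\neq0$. Now apply \eqref{betti}.
\end{proof}

\begin{Theorem}\label{main}
Suppose that $c_0(I),\ldots,c_{d-1}(I)<\infty$. Then
$$\reg(S/I)=\max\{c_0(I),\ldots,c_{d-1}(I),r(I)\}.$$
\end{Theorem}

\begin{proof}
For $i<d$, Lemma \ref{revlex}(a) shows that in large degrees the Hilbert function of $S_{i+1}/I_{i+1}$ is the first difference of that of $S_i/I_i$. By Hilbert's theorem, $S_d/I_d$ therefore vanishes in large degrees. Since $\In(I_d)=J_d$, its top degree is $r(I)$. So the right side of the formula is an integer $m$.

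The last $d$ variables are regular in every degree $j>m$, and for such $j$ we have $K_{p,j}\subseteq L_d$ for all $p$ by \eqref{inside}. Hence $H_{p,j}=0$ by Lemma \ref{divide}. On the other hand, $S_i/I_i$ has a socle element of degree $m$ for some $i\le d$. Indeed, use Lemma \ref{revlex}(b) if $m=c_i(I)$ with $i<d$, and the top component of $S_d/I_d$ if $m=r(I)$. Lemma \ref{lift} gives $H_{n-i,m}\neq0$, and \eqref{betti} finishes the proof.
\end{proof}

\noindent{\it Remark.} The proofs also locate the regularity in the resolution. In either theorem the maximum equals $b_{n-i}-(n-i)$ for every $i$ at which $c_i(I)$ attains it. In Theorem \ref{main} it equals $b_{n-d}-(n-d)$ if $r(I)$ attains it.

\section{The cohomological notation}

Let $a_i(S/I)$ be the top degree of the local cohomology module $H^i_\mm(S/I)$. In [T3] the left side of Theorem \ref{partial} is written as
$$\reg_t(S/I):=\max\{a_i(S/I)+i\mid 0\le i\le t\}.$$
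That the two notations agree is a general fact [T2, Theorem 3.1], unrelated to initial ideals. So that this reading of Theorem \ref{partial} is proved here too, we recall the standard argument, in a form dual to that of [E, Proposition 20.16].

\begin{Proposition}
For $0\le t\le n$ we have $\reg_t(S/I)=(n-t)\text{--}\!\reg(S/I)$.
\end{Proposition}

\begin{proof}
The \v Cech complex on $x_1,\ldots,x_n$ is a flat resolution of $E=H^n_\mm(S)$, a module of top degree $-n$. Hence $H^{n-p}_\mm(S/I)\cong H_p(F_\bullet\otimes_S E)$. Since $F_p\otimes_S E$ has top degree $b_p-n$, we get $a_{n-p}(S/I)+n-p\le b_p-p$ for all $p$.

If $(n-t)\text{--}\!\reg(S/I)\neq-\infty$, take the largest $p\ge n-t$ at which $b_p-p$ attains this value. Then $b_{p+1}\le b_p$. So in degree $b_p-n$, the elements of $F_p\otimes_S E$ and of $F_{p+1}\otimes_S E$ have all their coordinates in $E_{-n}$, which $\mm$ annihilates. As $F_\bullet$ is minimal, the differentials vanish on these elements. Thus $H_p(F_\bullet\otimes_S E)$ is non-zero in degree $b_p-n$, and the inequality above is an equality for this $p$.
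\end{proof}

\noindent{\bf Example.} Take the rational quartic curve in $\mathbb P^3$, which is the case $\alpha=3$, $\beta=1$ of the example in [T3]. Here
\begin{align*}
I&=(x_1x_2-x_3x_4,\ x_2^3-x_1x_3^2,\ x_1^2x_3-x_2^2x_4,\ x_1^3-x_2x_4^2),\\
\In(I)&=(x_1x_2,\ x_2^3,\ x_1^2x_3,\ x_1^3).
\end{align*}
We have $c_0(I)=-\infty$ and $r(I)=2$. Also $c_1(I)=2$, because $\tilde J_1/J_1$ is spanned by $x_1^2$. Hence $\reg(S/I)=2$. To see the syzygy responsible for $c_1(I)$, follow Lemma \ref{lift} with $w=x_1^2e_1e_2e_3$. In $K$ we find
$$\partial w=x_4a,\qquad a=x_2x_4e_2e_3-x_1x_3e_1e_3+x_2^2e_1e_2.$$
One division gives the cycle $w-e_4a$. Its class in $H_{3,2}$ is non-zero, and it accounts for a basis element of degree $5$ in $F_3$.

\section*{References}

\noindent [AH] A.~Aramova and J.~Herzog, Almost regular sequences and Betti numbers, Amer. J. Math. 122 (2000), 689--719.\par
\noindent [BCP] D.~Bayer, H.~Charalambous and S.~Popescu, Extremal Betti numbers and applications to monomial ideals, J. Algebra 221 (1999), 497--512.\par
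\noindent [BS] D.~Bayer and M.~Stillman, A criterion for detecting $m$-regularity, Invent. Math. 87 (1987), 1--11.\par
\noindent [BG] I.~Bermejo and P.~Gimenez, On Castelnuovo-Mumford regularity of projective curves, Proc. Amer. Math. Soc. 128 (2000), 1293--1299.\par
\noindent [E] D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Graduate Texts in Mathematics 150, Springer, 1995.\par
\noindent [EG] D.~Eisenbud and S.~Goto, Linear free resolutions and minimal multiplicity, J. Algebra 88 (1984), 89--133.\par
\noindent [GS] V.~Guillemin and S.~Sternberg, An algebraic model of transitive differential geometry (with a letter of J.-P.~Serre), Bull. Amer. Math. Soc. 70 (1964), 16--47.\par
\noindent [M] D.~McGinnis, Multi-graded generic initial ideals, regularity, and the optimal colorful fractional Helly theorem for $d$-Leray complexes, arXiv:2608.25891.\par
\noindent [T1] N.V.~Trung, Reduction exponent and degree bound for the defining equations of graded rings, Proc. Amer. Math. Soc. 101 (1987), 229--236.\par
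\noindent [T2] N.V.~Trung, Gr\"obner bases, local cohomology and reduction number, Proc. Amer. Math. Soc. 129 (2001), 9--18; arXiv:math/0210079.\par
\noindent [T3] N.V.~Trung, Evaluations of initial ideals and Castelnuovo-Mumford regularity, Proc. Amer. Math. Soc. 130 (2002), 1265--1274; arXiv:math/0210077.

\end{document}
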